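\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{as}{Assumption}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\CS}{\mathrm{CS}}

\title{Competitive Sequential Screening\\ with Multidimensional Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study oligopoly in menus of option contracts when consumers differ both vertically and horizontally. Demand is mixed logit, the number of firms is arbitrary, and private information can have any dimension. Suppose that no product on its own attracts a consumer more than half of the time, and that the type density does not rise too steeply. Then a pure-strategy equilibrium exists, and every equilibrium is equivalent to a pure equilibrium in convex menus. Convex menus form an equilibrium exactly when each firm prices each upgrade as a separate product. With many small firms, subscriptions lower consumer surplus relative to spot pricing in every equilibrium. This is the opposite of the ranking known for early contracting in duopoly.
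\end{abstract}

\section{Introduction}

A household that signs up for streaming services knows roughly how much television it watches and which catalogs it likes. It does not know what it will want to watch on a given evening. Sellers respond with menus that trade an upfront fee against a usage price. \citet{BKK}, henceforth BKK, solve this game for two firms when the consumer's private information is a point on the Hotelling line. They find that sufficiently early contracting benefits consumers. They leave open the case in which consumers differ both vertically and horizontally, noting that multidimensional screening is hard even for a static monopolist.

We establish existence and characterize all equilibria in such a setting. There are $n$ firms, which need not be symmetric, and the market need not be covered. Before contracting, the consumer observes one signal for each product, together with any further information about the distribution of his future tastes. The signals can be correlated. After contracting, he learns his valuations and buys at most one product. His taste shocks have a logit component and an arbitrarily correlated component.

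Three difficulties arise together. Each firm's best response is a multidimensional screening problem. The preferences to be screened are endogenous, because the consumer revises his contracts with all rivals when one firm changes its menu. Finally, a fixed-point argument needs a convex set of best responses, which such screening problems do not generally have.

Theorem~\ref{thm:eq} resolves these difficulties under two conditions on primitives. No product, offered alone and for free, is bought more than half of the time, and the signal density obeys a one-sided slope bound. Neither independence nor log-concavity is required. Call $y=e^{-p}$ the \emph{tier} of a contract with strike price $p$. We show that a pure-strategy equilibrium exists, and that every equilibrium, even a mixed one, is equivalent to a pure equilibrium with fees convex in the tier. The equilibrium conditions separate across tiers: the price of each marginal upgrade solves a one-variable problem.

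The main step is to show that a firm always gains by replacing its fee schedule with the convex envelope of that schedule. This holds whatever its rivals offer. Once all schedules are convex, each firm's problem is a concave program.

Theorem~\ref{thm:welfare} compares consumer surplus with that under spot pricing. Any gain from subscriptions is at most a constant times a Herfindahl index, whereas the loss from distorted consumption persists as firms multiply. With pure logit shocks, if no product's stand-alone share exceeds $1/41$, subscriptions strictly harm consumers. This holds in every equilibrium and for every admissible type distribution.

Our results do not contain those of BKK. Their covered duopoly and their early-contracting limit lie outside our conditions. Unlike them, we do not prove uniqueness, and we do not consider deviations to lotteries.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:single} treats a single firm. Section~\ref{sec:eq} analyzes equilibrium. Sections~\ref{sec:spot} and~\ref{sec:welfare} cover spot pricing and welfare, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

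\subsection{Related literature}

The contracting game is that of BKK, who extend to duopoly the sequential screening problem of \citet{BB} and \citet{CL}. \citet{ES} and \citet{PST} develop the monopoly theory further. In these papers each agent's initial information is one-dimensional.

Our game is one of nonexclusive common agency. Static analyses such as \citet{MS} and \citet{CD} use one-dimensional types. \citet{IM} allow two dimensions in a quadratic duopoly, where a scalar statistic summarizes the type for each firm. \citet{MP} and \citet{CF} prove general existence theorems for menu games, but in mixed strategies. Convex schedules are central in \citet{BMR} and \citet{AMS}, who study markets with one-dimensional types and adverse selection. \citet{AV}, \citet{RS}, and \citet{YY} combine vertical and horizontal heterogeneity, but the consumer deals with a single firm. \citet{Ho} studies static competition with firm-specific values and gives conditions under which menus collapse to posted prices. We know of no earlier pure-strategy existence theorem for competitive sequential screening with multidimensional types.

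Pricing each increment separately is the demand-profile method of \citet{Wilson}. With multidimensional types, its validity depends on a nestedness property that can fail; see \citet{CMP} and \citet{HP}, and see \citet{RC} for the general monopoly problem. We derive the validity of the method from primitives, in equilibrium.

For spot pricing, \citet{CN} obtain existence from concavity properties of the taste distribution. \citet{AAF} obtain it for mixed logit demand from a 50\% bound on market shares. Our share condition resembles theirs but is stronger, because it is imposed at a zero price. On welfare, \citet{RZ} show that the consumer gain from personalized pricing found by \citet{TV} can reverse when coverage is low. Our comparison concerns screening by uninformed firms, and it permits coverage arbitrarily close to one.

\section{Model}\label{sec:model}

\subsection{Setting}

\paragraph{Environment} Firms $i=1,\dots,n$ each sell one product at zero cost. A risk-neutral consumer has unit demand and an outside option worth zero. He values product $i$ at
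\[
v_i=\gamma_i+\zeta_i+\varepsilon_i-\varepsilon_0 .
\]

\paragraph{Information} In the first period the consumer privately observes his type $(\gamma,\tau)$. The component $\tau$ has an arbitrary distribution on a standard Borel space. Given $\tau$, the signal vector $\gamma\in\mathbf R^n$ has density $g(\cdot|\tau)$. In the second period he observes $\zeta$ and $\varepsilon$. Given the type, $\zeta$ has an arbitrary distribution $F_\tau$ on $[-\infty,0]^n$ under which no coordinate is almost surely $-\infty$. The variables $\varepsilon_0,\dots,\varepsilon_n$ are standard Gumbel, independent of each other and of everything else. We say that shocks are \emph{pure logit} if $\zeta\equiv0$. The following assumption is maintained except in Section~\ref{sec:single}.

\begin{as}[Regularity]\label{as}
For every $\tau$ and $i$:
\begin{enumerate}
\item $g(\gamma|\tau)=0$ whenever $\gamma_i>0$.
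\item $g(\gamma|\tau)\exp(e^{-\gamma_i})$ is weakly decreasing in $\gamma_i$.
\end{enumerate}
\end{as}

\paragraph{Contracting} Under a contract with firm $i$, the consumer pays a fee in the first period and may then buy product $i$ at a strike price $p_i\ge0$. We index contracts by the tier $y_i=e^{-p_i}\in[0,1]$. Tier $1$ is an inclusive plan, and tier $0$ is no contract. A \emph{schedule} is a lower semicontinuous fee function $s_i\colon[0,1]\to[0,\infty]$ with $s_i(0)=0$. An infinite fee means that the tier is not offered. Up to the change of variable, this is the strategy space of BKK.

\paragraph{Timing} The firms post schedules simultaneously. The consumer sees the schedules and his type, and picks one tier from each firm. He then learns his valuations and makes his purchase.

\paragraph{Payoffs} Write $\theta_i=e^{\gamma_i}$, $\xi_i=e^{\zeta_i}$, and $a_i=\theta_iy_i$. Let $\E_\zeta$ denote expectation over $\zeta$ given the type. By the logit formula, the consumer's expected second-period utility is
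\[
W_\tau(a)=\E_\zeta\log\Bigl(1+\sum_j\xi_ja_j\Bigr),
\]
and he buys product $i$ with probability $q_i=a_i\,\partial_iW_\tau(a)$. He chooses $y\in[0,1]^n$ to maximize $W_\tau(a)-\sum_js_j(y_j)$. Firm $i$ earns $R_i=\E[s_i(y_i)+p_iq_i]$, where $p_iq_i=0$ at tier $0$.

\subsection{Equilibrium}

Contracts that nobody would choose are irrelevant, so we identify schedules that differ only in such contracts.

\begin{defn}[Equivalence]
Two schedules for firm $i$ are \emph{equivalent} if almost every type has the following property: for every fixed $y_{-i}$, his maximal utility over $y_i$ is the same under both schedules.
\end{defn}

\begin{lem}[Contract choice]\label{lem:choice}
Given any schedules, almost every type has a unique optimal tier vector. If one schedule is replaced by an equivalent one, almost every type chooses the same tiers and pays the same fees.
\end{lem}

Thus revenues do not depend on how the consumer breaks ties.

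\begin{defn}[Equilibrium]
An \emph{equilibrium} is a Nash equilibrium of the game among the firms with payoffs $R_1,\dots,R_n$. If firms randomize, the consumer observes the realized schedules before choosing.
\end{defn}

\subsection{Discussion}

\paragraph{Heterogeneity} A common shift in $\gamma$ is vertical, and differences between its coordinates are horizontal. Through $F_\tau$, consumers can also differ privately in the precision of their information and in the correlation of their shocks. Since $\zeta_i=-\infty$ is allowed, they can differ in how often they need any product, or in which products will turn out to be usable.

\paragraph{The regularity assumption} Part 1 ensures that a product offered alone and for free is bought with probability at most $1/2$. It does not limit the combined share of the firms. Part 2 says, for a smooth density, that $\partial\log g/\partial\gamma_i\le e^{-\gamma_i}$. The density may fall arbitrarily fast and may jump down. Its support must be unbounded below.

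Throughout, let $\kappa\in(0,1]$ be a constant such that $\theta_i\le\kappa$ almost surely for all $i$. The slope bound weakens as firms become small. Since the assumption is preserved by mixtures, it holds in both of the following cases.
\begin{itemize}
\item A vertical component $\omega\le\log\kappa$ has any distribution. Given $\omega$, the signals are independent normals with mean $\omega$ and variance at least $\kappa/e$, truncated above at $\log\kappa$.
\item A vector is drawn from any distribution on $(-\infty,\log\kappa]^n$, and independent exponential noise with mean $\kappa$ is subtracted from each coordinate.
\end{itemize}

\section{Warm-up: Single firm}\label{sec:single}

Take $n=1$, pure logit shocks, and a log-concave density $g$ with survival function $\bar G$. The solution of \citet{CL} gives type $\gamma$ the strike price $\bar G(\gamma)/g(\gamma)$. A consumer who holds tier $y$ values a marginal upgrade at
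\[
\frac{\partial}{\partial y}\log(1+e^\gamma y)=\frac{1}{e^{-\gamma}+y}.
\]
Higher types choose higher tiers, so the two terms in the denominator move in opposite directions. The optimal schedule is convex when their sum falls with $\gamma$. The next result shows that the share bound in Assumption~\ref{as} cannot be relaxed without losing convexity.

\begin{prop}[Sharpness of the share bound]\label{prop:single}
Fix any $\bar\gamma>0$. Let $n=1$, let shocks be pure logit, and let $g$ be proportional to $\min\{e^\gamma,1\}$ on $(-\infty,\bar\gamma]$. Then part 2 of Assumption~\ref{as} holds, but no optimal schedule is convex.
\end{prop}

\section{Equilibrium analysis}\label{sec:eq}

\subsection{Equilibrium characterization}

Fix firm $i$ and the schedules of its rivals. Call $c=(\gamma_{-i},\tau)$ the consumer's \emph{context}. His \emph{residual value} for $a=\theta_iy_i$ is
\begin{equation}\label{eq:psi}
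\Psi(a)=\max_{y_{-i}}\Bigl\{W_\tau\bigl(a,(\theta_jy_j)_{j\ne i}\bigr)-\sum_{j\neq i}s_j(y_j)\Bigr\}.
\end{equation}
It depends on the context, and it accounts for his adjustments at all other firms. When the rivals' schedules are convex, $\Psi$ is concave and differentiable. A consumer at tier $y$ then values a marginal upgrade at
\[
m_i(y)=\theta_i\Psi'(\theta_iy),
\]
and he buys product $i$ with probability $y\,m_i(y)$.

Suppose that firm $i$ sold the upgrade at tier $y$ as a separate product at price $u$. A consumer would buy it if $m_i(y)>u$. The firm would receive $u$ plus the resulting change in usage revenue, for a total of
\begin{equation}\label{eq:phi}
\Phi_i(u,y)=\E\Bigl[\one\{m_i(y)>u\}\Bigl(u+\frac{\partial}{\partial y}\bigl[(-\log y)\,y\,m_i(y)\bigr]\Bigr)\Bigr].
\end{equation}
No consumer values an upgrade above $1$. For a convex schedule, $s_i'$ denotes the right derivative, which is $\infty$ where no higher tier is offered.

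\begin{thm}[Equilibrium characterization]\label{thm:eq}
Under Assumption~\ref{as}, the following hold.
\begin{enumerate}
\item There is a pure-strategy equilibrium in convex schedules. If the primitives are symmetric across firms, there is a symmetric one.
\item In every equilibrium, pure or mixed, each firm's schedule is almost surely equivalent to a single nonrandom convex schedule. These convex schedules form an equilibrium with the same outcome.
\item A profile of convex schedules is an equilibrium if and only if, for every $i$ and almost every $y\in(0,1)$,
\begin{equation}\label{eq:char}
\min\{s_i'(y),1\}\in\argmax_{u\in[0,1]}\Phi_i(u,y).
\end{equation}
\end{enumerate}
\end{thm}

Condition~\eqref{eq:char} involves no ironing and no global incentive constraints. It also shows what replaces the monopoly formula. Let $g_i(\cdot|c)$ and $\bar G_i(\cdot|c)$ be the density and survival function of $\gamma_i$ given the context. Let $\hat\gamma$ be the signal at which $m_i(y)=s_i'(y)$; it varies with the context. At an interior optimum where $\Phi_i$ is differentiable in $u$ with a continuous integrand, the first-order condition for tier $y=e^{-p}$ is
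\[
p\,\E\bigl[g_i(\hat\gamma|c)\bigr]=\E\bigl[\bar G_i(\hat\gamma|c)\bigr].
\]
So the strike price is a density-weighted average of conditional inverse hazard rates, taken over the consumers who choose that contract.

In BKK, a consumer with a higher tier at one firm holds a lower tier at the other. With multidimensional types, the pattern depends on the direction in which consumers differ.

\begin{prop}[Contract portfolios]\label{prop:port}
Let shocks be pure logit and schedules convex. Compare two types with unique optimal choices.
\begin{enumerate}
\item If they differ only in $\gamma_j$, the type with the higher signal holds a weakly higher tier at firm $j$ and a weakly lower tier at every other firm.
\item If their signals differ by the same amount in every coordinate, the higher type holds a weakly higher tier at every firm.
\end{enumerate}
\end{prop}

\subsection{Proof approach: Convexity}

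The function $W_\tau$ is concave in $a$, but it is convex in $\log(1+a_i)$. The second property survives maximization over any rival menus. It therefore limits how fast the value of an upgrade can fall with the tier.

Suppose that a firm replaces its schedule by the convex envelope. Fix a context and consider an interval of signals whose utility rises. These consumers choose tiers at which the envelope is locally affine. The curvature bound implies that their tiers rise quickly with the signal: $e^{-\gamma_i}+y$ is increasing. Under Assumption~\ref{as}, the density-weighted marginal virtual surplus
\[
J=p\,g_i(\gamma_i|c)-\bar G_i(\gamma_i|c)
\]
is then decreasing across the interval. The envelope raises usage toward the bottom of the interval, where $J$ is high, and lowers it toward the top, where $J$ is low. Revenue therefore rises in every context, and we never need to compare one context with another.

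\subsection{Proof approach: Existence and purity}

When all schedules are convex, every type buys an initial segment of upgrades. Revenue is then the integral of $\Phi_i$ over tiers. The same inequality for $J$ shows that $\Phi_i$ has increasing differences, so the tier-by-tier optimal prices increase with the tier and define a convex schedule. It also shows that revenue is concave in the inverse of $s_i'$. Concavity gives a fixed point. Strict concavity on the upgrades that some consumer would buy rules out mixing.

\section{Spot pricing}\label{sec:spot}

In the spot-pricing game, each firm posts a single price, and the consumer chooses after learning his valuations. The following benchmark is in the spirit of \citet{AAF}.

\begin{prop}[Spot pricing]\label{prop:spot}
The spot-pricing game has an equilibrium. Every equilibrium is pure, with all prices in $[1,1+\kappa/e]$.
\end{prop}

\section{Contracting structure and welfare}\label{sec:welfare}

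Let $\CS^{\mathrm{sub}}$ be consumer surplus in any equilibrium of the main model, and let $\CS^{\mathrm{spot}}$ be consumer surplus in any spot-pricing equilibrium. Given $(\gamma,\zeta)$, let $r_i$ be the probability of buying product $i$ when every price is $1$. Define two average Herfindahl indices,
\[
H=\E\sum_ir_i^2,\qquad \bar H=\E\sum_i(\E_\zeta r_i)^2 .
\]
They depend only on primitives and satisfy $0<\bar H\le H\le\kappa/e$.

\begin{thm}[Consumer surplus]\label{thm:welfare}
Under Assumption~\ref{as}, the following hold in every equilibrium.
\begin{enumerate}
\item Each firm collects on average at least $1$ per sale: $R_i\ge\E[q_i]$.
\item $\CS^{\mathrm{sub}}-\CS^{\mathrm{spot}}\le e^{4\kappa/e}H$.
\item If $\kappa\le1/40$, then
\[
\CS^{\mathrm{spot}}-\CS^{\mathrm{sub}}\ \ge\ \frac{\bar H}{37\kappa}-1.04\,H .
\]
In particular, if shocks are also pure logit, then $\CS^{\mathrm{sub}}<\CS^{\mathrm{spot}}$.
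\end{enumerate}
\end{thm}

A spot price consists of the logit markup of $1$ and a premium that reflects the firm's size. By part 1, competition in subscriptions can remove at most the premium. Part 3 shows that the cost of distorted consumption outweighs the premium when firms are small. A firm does not price all consumers near $1$: it offers much lower strike prices to its keenest subscribers, who then buy its product too often.

The loss does not vanish in large markets. Let $\kappa=K/n$, and let $S=\E\sum_ir_i$ be market coverage at unit prices. The Cauchy--Schwarz inequality gives $\bar H\ge S^2/n$. Hence, for $n\ge40K$ and any shock distributions $F_\tau$,
\[
\CS^{\mathrm{spot}}-\CS^{\mathrm{sub}}\ \ge\ \frac{S^2}{37K}-\frac{1.04K}{en}.
\]
By the second example in Section~\ref{sec:model}, this covers any distribution of signals below $\log\kappa$, once it is blurred by noise of order $1/n$. In particular, it covers consumers who know almost nothing when they contract. Uninformed consumers and competing firms are therefore not enough for subscriptions to benefit consumers.

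\section{Conclusion}\label{sec:conc}

When firms are of moderate size, competition in option contracts remains tractable under multidimensional private information. Equilibrium menus are convex in the tier, firms do not mix, and each upgrade is priced on its own. When firms are small, subscriptions leave consumers worse off than spot prices do.

Three questions remain open. The first is when the equilibrium is unique. The second is whether lotteries can be profitable deviations. The third is what happens when a single product can take more than half of a consumer's demand. Proposition~\ref{prop:single} shows that this case requires nonconvex menus.

\appendix
\section{Proofs}

We use the following properties of $W=W_\tau$, which follow from its formula. It is smooth and concave on $\mathbf R_+^n$, with $0<\partial_iW\le1$. The derivative $\partial_iW$ is strictly decreasing in $a_i$ and weakly decreasing in the other coordinates. The map $z\mapsto W(e^{z_1},\dots,e^{z_n})$ is convex. Finally, $W$ is convex in $t=\log(1+a_i)$, because
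\[
1+\sum_j\xi_ja_j=\xi_ie^t+\Bigl(1-\xi_i+\sum_{j\ne i}\xi_ja_j\Bigr)
\]
and both terms on the right are nonnegative.

A chosen fee is at most $a_i$, since the consumer could drop the contract. Also $q_i\le a_i$. Under Assumption~\ref{as}, the expected payment of any type to any firm is therefore at most $(1+p_i)e^{-p_i}\le1$. Part 2 of the assumption implies that if $g(\gamma|\tau)>0$, then $g(\tilde\gamma|\tau)>0$ for all $\tilde\gamma\le\gamma$.

\subsection{Proof of Lemma~\ref{lem:choice}}

The consumer's objective is upper semicontinuous on a compact set, so it has a maximum $U(\gamma,\tau)$. As a maximum of convex functions, $U(\cdot,\tau)$ is convex and hence differentiable almost everywhere. At a point of differentiability, every optimal $y$ has $q=\nabla_\gamma U$.

The vector $q$ determines $y$. First, $q_j=0$ exactly when $y_j=0$. Second, the remaining coordinates of $q$ form the gradient of $W$ with respect to the variables $\log a_j$. The Hessian in these variables is $\E_\zeta[\operatorname{diag}(\pi)-\pi\pi^\top]$, where $\pi$ is the vector of logit purchase probabilities. It is positive definite because the outside option has positive probability and each $\E_\zeta\pi_j>0$. So the gradient map is injective.

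Equivalent schedules yield the same $U$ for almost every type. Two convex functions that agree almost everywhere on a measurable set have the same gradient almost everywhere on it. So the tiers agree, and equality of utilities then gives equality of fees. \qed

\subsection{Proof of Proposition~\ref{prop:single}}

Part 2 of the assumption holds because $\gamma+e^{-\gamma}$ is decreasing for $\gamma\le0$ and $e^{-\gamma}$ is decreasing everywhere. Under any schedule, the consumer's utility vanishes as $\gamma\to-\infty$ and has derivative $q$ almost everywhere. Revenue therefore equals
\[
\int\bigl[(\log(1+a)+pq)\,g-q\,\bar G\bigr]\de\gamma,\qquad a=e^{\gamma-p},\quad q=\frac a{1+a}.
\]
The derivative of the integrand in $p$ is $q(1-q)(\bar G-pg)$, so its unique maximizer is $p=\bar G/g$. This function decreases continuously and strictly from $\infty$ to $0$. By increasing differences, the fees given by the envelope formula implement it. Hence every optimal schedule induces it for almost every type.

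For $\gamma\in(\bar\gamma/2,\bar\gamma)$, the tier is $y=e^{\gamma-\bar\gamma}$, which is strictly increasing. The marginal value $1/(e^{-\gamma}+e^{\gamma-\bar\gamma})$ is strictly decreasing. If the schedule were convex, this marginal value would be a subgradient at $y$, and so it would be weakly increasing. \qed

\subsection{Proof of Theorem~\ref{thm:eq}}

We state five lemmas and deduce the theorem. Their proofs follow. Fix firm $i$. When the context is fixed, we write $\gamma$, $\theta$, $g$, $\bar G$ for $\gamma_i$, $\theta_i$, $g_i(\cdot|c)$, $\bar G_i(\cdot|c)$. The conditional density inherits Assumption~\ref{as}, so it is bounded on compact intervals.

\begin{lem}[Residual value]\label{lem:psi}
Fix a context and the rivals' schedules.
\begin{enumerate}
\item $\Psi$ is strictly increasing and $1$-Lipschitz. Let $q$ be the probability of buying product $i$ under some maximizer in \eqref{eq:psi} at $a>0$. Then $q$ is a subgradient of the convex function $z\mapsto\Psi(e^z)$ at $\log a$. If $q'$ is such a probability at $a'>a$, then
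\begin{equation}\label{eq:curv}
q\,(1+1/a)\le q'(1+1/a').
\end{equation}
Under any schedule for firm $i$, every optimal tier at a higher signal is at least every optimal tier at a lower signal.
\item If the rivals' schedules are convex, then $\Psi$ is concave and continuously differentiable, and $(1+a)\Psi'(a)$ is weakly increasing. The function $Q(a)=a\Psi'(a)$ is Lipschitz, with $0<\Psi'(a)/(1+a)\le Q'(a)\le\Psi'(a)$ almost everywhere.
\end{enumerate}
\end{lem}

Define $J(\gamma,y)=(-\log y)\,g(\gamma)-\bar G(\gamma)$.

\begin{lem}[Virtual surplus]\label{lem:J}
Let $\gamma\le\gamma'\le0$ and $0<y<y'\le1$ satisfy $e^{-\gamma}+y\le e^{-\gamma'}+y'$. Then $J(\gamma',y')\le J(\gamma,y)$, and the inequality is strict if $g(\gamma)>0$.
\end{lem}

For a schedule $s$, let $s^0$ be its greatest lower semicontinuous convex minorant. This \emph{envelope} is itself a schedule.

\begin{lem}[Convexification]\label{lem:convex}
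For any schedules $s$ and $s_{-i}$, we have $R_i(s^0,s_{-i})\ge R_i(s,s_{-i})$. If equality holds, then $s$ and $s^0$ are equivalent.
\end{lem}

In the next two lemmas, the rivals' schedules are convex and may be random. Expectations and probabilities include this randomness.

\begin{lem}[Upgrade representation]\label{lem:rep}
For every convex schedule $s$,
\[
R_i=\int_0^1\Phi_i(\min\{s'(y),1\},y)\de y,\qquad\Phi_i(u,y)=\int_u^1M(x,y)\de x,
\]
where $M$ does not depend on $s$ and satisfies $\int_0^1|M(x,y)|\de x\le1-\log y$. The function $M$ is weakly decreasing in $y$. If $M(x,y)$ is finite and $\Pr(m_i(y)>x)>0$, then $M(x,y')<M(x,y)$ for all $y'>y$.
\end{lem}

For convex $s$, let $Y(x)$ be the length of $\{y\in(0,1):s'(y)\le x\}$. By Lemma~\ref{lem:rep} and Fubini's theorem,
\begin{equation}\label{eq:concave}
R_i=\int_0^1\int_0^{Y(x)}M(x,y)\de y\de x,
\end{equation}
which is concave in $Y$.

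\begin{lem}[Best response]\label{lem:br}
A convex schedule is a best response among all schedules if and only if it satisfies \eqref{eq:char} for almost every $y$. There is a convex best response with slope at most $1$. Any two convex best responses are equivalent.
\end{lem}

Part 3 of the theorem follows directly from Lemma~\ref{lem:br}.

\paragraph{Existence} Let $\mathcal Y\subset L^1[0,1]$ be the set of weakly increasing functions with values in $[0,1]$. It is convex, and it is compact by Helly's selection theorem. Each $Y\in\mathcal Y$ corresponds to the convex schedule
\[
s_Y(y)=\int_0^yY^{-1}(t)\de t,\qquad Y^{-1}(t)=\min\bigl\{\inf\{x:Y(x)>t\},1\bigr\}.
\]
Every convex schedule with slope at most $1$ arises in this way. Moreover,
\[
\|s_Y-s_{\tilde Y}\|_\infty\le\|Y^{-1}-\tilde Y^{-1}\|_1=\|Y-\tilde Y\|_1.
\]
If a sequence of profiles converges in $\mathcal Y^n$, the schedules therefore converge uniformly to continuous limits. By Berge's theorem and Lemma~\ref{lem:choice}, the tiers and payments of almost every type converge. Payments are bounded, so each $R_i$ is continuous on $\mathcal Y^n$. By \eqref{eq:concave}, it is concave in the firm's own strategy.

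The best-response correspondence on $\mathcal Y^n$ thus has a closed graph and nonempty convex values. Any such correspondence from a compact convex subset of a locally convex space to itself has a fixed point \citep{Gl}. By Lemma~\ref{lem:br}, each firm's maximum over $\mathcal Y$ is its maximum over all schedules, so the fixed point is an equilibrium. In the symmetric case, apply the same theorem on $\mathcal Y$ to the best response against a common rival strategy.

\paragraph{Purity} Take any equilibrium. Almost every realized schedule $s_i$ is a best response. Its envelope does weakly better against every realization of the rivals' schedules, so it does equally well against some realization. By Lemma~\ref{lem:convex}, $s_i$ and $s_i^0$ are equivalent.

Replace every realized schedule by its envelope. By Lemma~\ref{lem:choice}, this changes neither the outcome nor any firm's payoff from any deviation. We obtain an equilibrium in random convex schedules. By Lemma~\ref{lem:br}, almost all realizations of firm $i$'s schedule are equivalent to a single convex schedule. Replacing them by that schedule, for each $i$, gives a pure equilibrium with the same outcome. \qed

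\subsection{Proof of Lemma~\ref{lem:psi}}

For fixed $y_{-i}$ with finite fees, the objective in \eqref{eq:psi} is strictly increasing, $1$-Lipschitz, convex in $\log a$, and convex in $\log(1+a)$. The maximum inherits these properties. In either parametrization, the derivative of a maximizing objective is a subgradient of the maximum. This derivative is $q$ with respect to $\log a$, and $q(1+1/a)$ with respect to $\log(1+a)$. Monotonicity of subgradients gives \eqref{eq:curv}.

Since $q>0$, inequality \eqref{eq:curv} implies $q<q'$. So $\Psi(e^z)$ is strictly convex and strictly increasing. Hence $\Psi(e^\gamma y)$ has strictly increasing differences in $(\gamma,y)$, which gives monotonicity of optimal tiers.

If the rivals' schedules are convex, the objective in \eqref{eq:psi} is jointly concave, so $\Psi$ is concave. A function that is concave in $a$ and convex in $\log(1+a)$ has no kinks. Thus $\Psi'$ is continuous, positive, and weakly decreasing, while $(1+a)\Psi'$ is weakly increasing. It follows that $\Psi'$ is Lipschitz with $-\Psi'/(1+a)\le\Psi''\le0$ almost everywhere. Now use $Q'=\Psi'+a\Psi''$. \qed

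\subsection{Proof of Lemma~\ref{lem:J}}

Let $\delta=y'-y$, so that $e^{-\gamma}-e^{-\gamma'}\le\delta$. For $t\in[\gamma,\gamma']$, Assumption~\ref{as} gives $g(t)\le g(\gamma)\exp(e^{-\gamma}-e^{-t})$. In particular, $g(\gamma')\le e^\delta g(\gamma)$. Since $e^{-t}\ge1$,
\[
\bar G(\gamma)-\bar G(\gamma')\le g(\gamma)\int_\gamma^{\gamma'}e^{-t}\exp(e^{-\gamma}-e^{-t})\de t\le g(\gamma)(e^\delta-1).
\]
Combining these bounds,
\[
J(\gamma',y')-J(\gamma,y)\le g(\gamma)\,e^{-y}\bigl[e^{y'}(1-\log y')-e^{y}(1-\log y)\bigr].
\]
The function $e^y(1-\log y)$ has derivative $e^y(1-\log y-1/y)$, which is negative on $(0,1)$. So the bracket is negative. \qed

\subsection{Proof of Lemma~\ref{lem:convex}}

Call $y$ a \emph{gap point} if $s^0(y)<s(y)$. Since $s$ is nonnegative and lower semicontinuous on a compact interval, every finite value $s^0(y)$ is attained by a convex combination of two points on the graph of $s$. Hence every gap point lies in the interior of an interval on which $s^0$ is affine.

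Fix a context. Let $V(\gamma)$ and $V^0(\gamma)$ be the consumer's utilities under $s$ and $s^0$, and let $\Delta=V^0-V\ge0$. Write $(y,p,a,q)$ and $(y^0,p^0,a^0,q^0)$ for the corresponding optimal choices. Almost everywhere, $\Delta'=q^0-q$, and $\Delta$ is $1$-Lipschitz. Where $\Delta=0$, the choice under $s$ remains optimal under $s^0$ at the same fee. By Lemma~\ref{lem:choice}, payments agree for almost all such types.

Let $I$ be a component of the relatively open set $\{\gamma\le0:\Delta(\gamma)>0\}$, with endpoints $\alpha<\beta$. For $\gamma\in I$, every optimal tier under $s^0$ is a gap point.

\paragraph{Step 1: $e^{-\gamma}+y^0(\gamma)$ is weakly increasing on $I$} Consider signals $\gamma<\gamma'$ with optimal tiers $y\le y'$ in the interior of the same affine piece of $s^0$, with slope $b$. The first-order conditions in the own tier show that $b>0$ and that the purchase probabilities are $by$ and $by'$. Then \eqref{eq:curv} becomes
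\[
e^{-\gamma}+y\le e^{-\gamma'}+y'.
\]
Now fix $\gamma_0\in I$, and let $y_-$ and $y_+$ be its smallest and largest optimal tiers. By monotonicity and upper hemicontinuity of the optimal tiers, $y^0(\gamma)\to y_+$ as $\gamma\downarrow\gamma_0$. For $\gamma$ slightly above $\gamma_0$, the tier $y^0(\gamma)$ is therefore in the same affine piece as $y_+$, and
\[
e^{-\gamma}+y^0(\gamma)\ge e^{-\gamma_0}+y_+\ge e^{-\gamma_0}+y^0(\gamma_0).
\]
Using $y_-$ gives the reverse inequality for $\gamma$ slightly below $\gamma_0$. A function that is weakly increasing at every point of an interval in this sense is weakly increasing on the interval.

Because tiers lie in $[0,1]$, Step 1 implies that $\alpha$ is finite and that
\begin{equation}\label{eq:lower}
y^0(\gamma)\ge e^{-\alpha}-e^{-\gamma}\ge\gamma-\alpha\qquad\text{on }I.
\end{equation}
By Lemma~\ref{lem:J}, the function $j(\gamma)=J(\gamma,y^0(\gamma))$ is weakly decreasing on $I$, and strictly so where $g>0$.

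\paragraph{Step 2: Revenue on $I$} The payment under $s$ is $\Psi(a)-V+pq$, and similarly under $s^0$. The subgradient property gives $\Psi(a^0)\ge\Psi(a)+q(p-p^0)$. If $y=0$, this holds with the last term equal to zero. So the payment under $s^0$ exceeds that under $s$ by at least $p^0\Delta'-\Delta$.

We have $\Delta(\alpha)=0$, and either $\Delta(\beta)=0$ or $\beta=0$. Hence $\int_I\Delta g=\int_I\bar G\Delta'$. The revenue gain on $I$ is therefore at least
\[
\int_I(p^0g-\bar G)\Delta'\de\gamma=\int_Ij\,\Delta'\de\gamma=j(\beta-)\Delta(\beta)-\int_{(\alpha,\beta)}\Delta\de j .
\]
The integration by parts is valid at $\alpha$. Indeed, \eqref{eq:lower} gives $|j(\gamma)|\le C(1+|\log(\gamma-\alpha)|)$ for a constant $C$, while $\Delta(\gamma)\le\gamma-\alpha$.

The first term on the right is nonnegative: if $\Delta(\beta)>0$, then $\beta=0$, where $\bar G$ vanishes. The second term, $-\int\Delta\de j$, is nonnegative because $j$ is decreasing. It is strictly positive if $I$ has positive probability. Sum over components and integrate over contexts. We obtain $R_i(s^0,s_{-i})\ge R_i(s,s_{-i})$, with equality only if $\Delta=0$ almost surely.

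\paragraph{Step 3: Equivalence} We now restore the vector notation for $\gamma$. Suppose that equality holds. For almost every $\tau$, we then have $\Delta=0$ for almost every $\gamma$ with $g(\gamma|\tau)>0$. Fix such a $\tau$.

Suppose that some $\gamma$ with $g(\gamma|\tau)>0$ strictly prefers $s^0$ to $s$ when some $y_{-i}$ is held fixed. His optimal tier $y^0$ is a gap point. Let $b$ be the slope of $s^0$ there. Then
\[
0<b=\theta_i\,\partial_iW(\theta_iy^0,a_{-i})\le\theta_i\,\partial_iW(\theta_iy^0,0).
\]
By continuity, there is $\theta^*\in(0,\theta_i]$ with $\theta^*\partial_iW(\theta^*y^0,0)=b$. By strict concavity, $y^0$ uniquely maximizes $W(\theta^*y,0)-s^0(y)$. As $y^0$ is a gap point, this maximum exceeds the maximum under $s$ by some $\eta>0$.

Under either schedule, the utility of a type with parameters $\tilde\theta$ differs from the corresponding stand-alone maximum by at most $|\tilde\theta_i-\theta^*|+\sum_{j\ne i}\tilde\theta_j$. So $\Delta>0$ whenever this sum is below $\eta/2$. Such types include a set of positive Lebesgue measure below $\gamma$, on which $g(\cdot|\tau)>0$. This is a contradiction, so $s$ and $s^0$ are equivalent. \qed

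\subsection{Proof of Lemma~\ref{lem:rep}}

Fix a context and convex rival schedules, and write $m=m_i(y)=Q(e^\gamma y)/y$. By Lemma~\ref{lem:psi}, $m$ is Lipschitz and strictly increasing in $\gamma\le0$, with range $(0,\Psi'(y)]$. Almost everywhere,
\begin{equation}\label{eq:mprime}
\frac{m}{1+\theta y}\le\partial_\gamma m\le m\le1,\qquad
\frac{\partial}{\partial y}\bigl[(-\log y)Q(\theta y)\bigr]=(-\log y)\,\partial_\gamma m-m .
\end{equation}

\paragraph{Revenue} A consumer who chooses $y^*$ pays $s(y^*)+(-\log y^*)Q(\theta y^*)$. This expression is absolutely continuous in the tier and vanishes at $0$, so it equals
\[
\int_0^{y^*}\bigl[s'(y)-m+(-\log y)\,\partial_\gamma m\bigr]\de y .
\]
His objective is concave. Hence $y^*>y$ if $m_i(y)>s'(y)$, and $y^*\le y$ if $m_i(y)<s'(y)$. For each $y$, equality has probability zero. Taking expectations and applying Fubini's theorem gives the formula for $R_i$.

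\paragraph{The function $M$} For $0<x\le\Psi'(y)$, let $\hat\gamma(x,y)$ solve $m=x$, and set $M^c(x,y)=J(\hat\gamma(x,y),y)$. For larger $x$, set $M^c(x,y)=0$. The substitution $x=m$ gives
\[
\int_u^1M^c(x,y)\de x=\E\bigl[(-\log y)\,\partial_\gamma m\,\one\{m>u\}-(m-u)_+\bigm|c\bigr].
\]
Let $M$ be the expectation of $M^c$ over contexts and rival schedules. This yields the formula for $\Phi_i$. The same substitution and \eqref{eq:mprime} yield the integrability bound.

\paragraph{Monotonicity} Let $y<y'$. First suppose $x\le\Psi'(y')$. Since $\Psi'$ is weakly decreasing, $\hat\gamma(x,y)\le\hat\gamma(x,y')$. So $a=e^{\hat\gamma}y$ is larger at $y'$. Because
\[
(1+a)\Psi'(a)=x\,(e^{-\hat\gamma}+y),
\]
Lemma~\ref{lem:psi} shows that $e^{-\hat\gamma}+y$ is weakly larger at $y'$. Lemma~\ref{lem:J} now gives $M^c(x,y')\le M^c(x,y)$.

Next suppose $\Psi'(y')<x\le\Psi'(y)$. Choose $y''\in[y,y')$ with $\Psi'(y'')=x$, so that $\hat\gamma(x,y'')=0$. Then
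\[
M^c(x,y)\ge J(0,y'')\ge0=M^c(x,y').
\]
If $x>\Psi'(y)$, both values are zero.

Finally, if $\Pr(m>x\mid c)>0$, then $\hat\gamma(x,y)<0$ and $g(\hat\gamma(x,y))>0$. In the second case this also forces $y''>y$. So Lemma~\ref{lem:J} gives a strict inequality in both cases. Taking expectations completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:br}}

By Lemma~\ref{lem:convex}, it suffices to optimize over convex schedules. By Lemma~\ref{lem:rep}, $\Phi_i$ is continuous in $u$. Let $u(y)$ be its smallest maximizer on $[0,1]$. For $u<u'$, the difference
\[
\Phi_i(u',y)-\Phi_i(u,y)=-\int_u^{u'}M(x,y)\de x
\]
is weakly increasing in $y$. Hence $u(y)$ is weakly increasing. The schedule $s(y)=\int_0^yu(t)\de t$ is convex, has slope at most $1$, and maximizes the integrand in Lemma~\ref{lem:rep} at almost every tier. This proves the first two claims.

Let $s$ and $\tilde s$ be convex best responses, with associated functions $Y$ and $\tilde Y$. The midpoint of $Y$ and $\tilde Y$ is feasible in \eqref{eq:concave}, and the inner integral is concave. So for almost every $x$, the function $M(x,\cdot)$ is finite and constant strictly between $Y(x)$ and $\tilde Y(x)$. Let $N$ be the symmetric difference of the sets $\{(x,y):s'(y)\le x\}$ and $\{(x,y):\tilde s'(y)\le x\}$ in the unit square. By Lemma~\ref{lem:rep}, $\Pr(m_i(y)>x)=0$ for almost every $(x,y)\in N$.

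Let $\bar m(y)=\theta_i\,\partial_iW(\theta_iy,0)$ be the stand-alone marginal value. We claim that $\Pr(m_i(y)>x)=0$ implies $\Pr(\bar m(y)>x)=0$. Whatever the rivals offer,
\[
m_i(y)\ge\theta_i\,\partial_iW(\theta_iy,\theta_{-i}).
\]
Suppose that $\bar m(y)>x$ at a type with $g(\gamma|\tau)>0$. Then $m_i(y)>x$ at all types with the same $\tau$, a slightly lower $\gamma_i$, and sufficiently low $\gamma_{-i}$. These types have positive probability given $\tau$, which proves the claim.

By Fubini's theorem, for almost every type the set $\{(x,y):x<\bar m(y)\}$ meets $N$ in a null set. Holding any $y_{-i}$ fixed, the consumer's gain from access to $s$ is
\[
\int_0^1\bigl(\theta_i\,\partial_iW(\theta_iy,a_{-i})-s'(y)\bigr)_+\de y .
\]
This is the area of $\{(x,y):s'(y)\le x<\theta_i\partial_iW(\theta_iy,a_{-i})\}$, which is contained in $\{(x,y):x<\bar m(y)\}$. The gain is therefore the same under $\tilde s$. \qed

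\subsection{Proof of Proposition~\ref{prop:port}}

Let $Z=1+\sum_k\theta_ky_k$ and $\mu_k=\theta_k/Z$. By concavity, $y$ is optimal if and only if each $y_k$ maximizes $\mu_ky_k-s_k(y_k)$. Use primes for the higher type. If $\mu_k'>\mu_k$, then $y_k'\ge y_k$, and symmetrically.

Among the firms with $\mu_k'=\mu_k$, the vector $y'-y$ cannot have entries of both signs. Otherwise the lower type could move slightly toward $y'$ in two coordinates while holding $Z$ fixed. The new choice would also be optimal, contrary to uniqueness.

For part 1, Lemma~\ref{lem:psi} gives $y_j'\ge y_j$. If $Z'<Z$, every $\mu_k$ rises, so $y'\ge y$ and $Z'\ge Z$, a contradiction. If $Z'>Z$, then $\mu_k'<\mu_k$ for $k\ne j$, and the claim follows. If $Z'=Z$, then $\sum_{k\ne j}\theta_k(y_k'-y_k)\le0$, and the claim follows from the previous paragraph.

For part 2, let $\theta'=t\theta$ with $t>1$. If $Z'<tZ$, every $\mu_k$ rises and we are done. Otherwise $\sum_k\theta_ky_k'=(Z'-1)/t>Z-1$, so some tier strictly rises. This rules out $Z'>tZ$. For $Z'=tZ$, the second paragraph gives $y'\ge y$. \qed

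\subsection{Proof of Proposition~\ref{prop:spot}}

Let $\pi_i$ be the logit probability of buying product $i$ given $(\gamma,\zeta)$ and the prices. Against any rival strategies, revenue $p\,\E[\pi_i]$ is positive for $p>0$ and vanishes at $0$ and $\infty$. So a best response exists and satisfies
\begin{equation}\label{eq:spot}
\E[\pi_i]=p\,\E[\pi_i(1-\pi_i)].
\end{equation}
Since $1\le1/(1-\pi_i)\le1+\kappa e^{-p}$, we get $1\le p\le1+\kappa/e$. The second derivative of revenue is $-\E[\pi_i(1-\pi_i)(2-p+2p\pi_i)]$, which is negative for $p\le2$. So best responses are unique, and Kakutani's theorem applies on $[1,1+\kappa/e]^n$. \qed

\subsection{Proof of Theorem~\ref{thm:welfare}}

By Theorem~\ref{thm:eq}, we may take the equilibrium to be pure and convex.

\paragraph{Part 1} Fix $h>0$ and let $\lambda=e^{-h}$. Let firm $i$ raise every strike price by $h$ and multiply every fee by $\lambda$. That is, it offers tier $\lambda y$ at fee $\lambda s_i(y)$. The consumer now chooses $y'$ to maximize $\Psi(\lambda\theta y')/\lambda-s_i(y')$. By concavity of $\Psi$, the difference $\Psi(\lambda\theta y)/\lambda-\Psi(\theta y)$ is weakly increasing in $y$. So for almost every type, $y'$ is at least his equilibrium tier $y$.

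His new purchase probability is $Q(\lambda\theta y')\ge\lambda Q(\theta y')\ge\lambda q_i$. With $p'=-\log y'$, his payment is at least $\lambda[s_i(y')+p'q_i+hq_i]$. If $y>0$, optimality of $y$ and the subgradient property give
\[
s_i(y')-s_i(y)\ge\Psi(\theta y')-\Psi(\theta y)\ge q_i(p-p').
\]
So he pays at least $\lambda[s_i(y)+pq_i+hq_i]$. This bound is trivial if $y=0$. Since the deviation is unprofitable, $R_i\ge e^{-h}(R_i+h\E[q_i])$. Letting $h\to0$ gives $R_i\ge\E[q_i]$.

\paragraph{Part 2} Let $\CS^1$ be consumer surplus when all spot prices equal $1$. Given $(\gamma,\tau,\zeta)$, let $\pi_k$ be the choice probabilities under the equilibrium contracts, with $k=0$ for the outside option. Define $r_0=1-\sum_ir_i$ and $\rho=\pi_0/r_0$. Then $\pi_i=\rho\,e^{1-p_i}r_i$, so the relative entropy is
\[
D=\sum_{k=0}^n\pi_k\log\frac{\pi_k}{r_k}=\log\rho+\sum_i\pi_i(1-p_i)\ge0 .
\]
Let $L=\E[D]$. By part 1,
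\begin{equation}\label{eq:L}
\CS^1-\CS^{\mathrm{sub}}=\E\Bigl[\log\rho+\sum_is_i(y_i)\Bigr]=L+\sum_i\bigl(R_i-\E[q_i]\bigr)\ge L .
\end{equation}

Let $p^S$ and $\pi^S$ be the prices and choice probabilities in the spot equilibrium, and put $\delta=\kappa/e$. Proposition~\ref{prop:spot} gives $e^{-\delta}r_i\le\pi_i^S\le e^\delta r_i$ and $p_i^S\le e^\delta$. By \eqref{eq:spot}, $(p_i^S-1)\E[\pi_i^S]=p_i^S\E[(\pi_i^S)^2]$. Consumer surplus is convex in spot prices, so
\begin{equation}\label{eq:prem}
\CS^1-\CS^{\mathrm{spot}}\le\sum_i(p_i^S-1)\E[r_i]\le e^{4\delta}H .
\end{equation}
Inequalities \eqref{eq:L} and \eqref{eq:prem} prove part 2.

\paragraph{Part 3} For $\kappa\le1/40$ we have $e^{4\delta}<1.04$. By \eqref{eq:L} and \eqref{eq:prem}, it suffices to show that $\bar H\le37\kappa L$. Let
\[
\mu_i=\theta_i\,\partial_iW(a)=\E_\zeta[\xi_i\theta_i\pi_0]
\]
be the marginal value of an upgrade at the chosen contracts.

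\emph{Step 1: Keen consumers choose low strike prices.} Pick $p^*\in[0.66,0.67]$ such that \eqref{eq:char} holds at $y^*=e^{-p^*}$. Put $u^*=\min\{s_i'(y^*),1\}$ and $m=m_i(y^*)$. Optimality gives $\int_u^{u^*}M(x,y^*)\de x\le0$ for all $u\le u^*$. Integrating over $u$ gives $\int_0^{u^*}x\,M(x,y^*)\de x\le0$. Substituting $x=m$ as in Lemma~\ref{lem:rep} and using \eqref{eq:mprime},
\[
\frac{p^*}{1+\kappa}\,\E[m^2\one\{m<u^*\}]\le\int_0^{u^*}x\Pr(m>x)\de x\le\frac12\E[m^2].
\]
As $m$ has no atoms, $\E[m^2\one\{m>u^*\}]\ge0.223\,\E[m^2]$.

By Lemma~\ref{lem:psi}, $\Psi'$ varies by a factor of at most $1+\kappa$ on $[0,\kappa]$. Also $\mu_i\le m_i(y_i)$, with equality if $y_i>0$. Hence $\mu_i\le(1+\kappa)m$. On the event $m>u^*$, the chosen tier exceeds $y^*$, so $p_i\le0.67$ and $m\le(1+\kappa)\mu_i$. Since $1.025^4/0.223<5$,
\begin{equation}\label{eq:keen}
\E[\mu_i^2]\le5\,\E[\mu_i^2\one\{p_i\le0.67\}].
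\end{equation}

\emph{Step 2: Low strike prices distort consumption.} Write $D$ as the sum of the nonnegative terms $\pi_k\log(\pi_k/r_k)-\pi_k+r_k$. The term for $k=0$ gives
\begin{equation}\label{eq:D0}
D\ge r_0(\rho\log\rho-\rho+1)\ge\tfrac12r_0(1-\rho)_+^2 .
\end{equation}
Let $B=\{i:p_i\le0.67\}$, and let $\pi_B$ and $r_B$ be the sums over $B$. Suppose $\pi_B>0$. Then $r_B=e^{-t}\pi_B/\rho$ for some $t\ge0.33$. Keep only the terms for $k=0$ and $k\in B$, and merge the latter by the log-sum inequality. With $\alpha=\pi_B/(\pi_0+\pi_B)$,
\begin{align*}
D&\ge(\pi_0+\pi_B)\Bigl[\log\rho-1+\alpha t+\frac{1-\alpha+\alpha e^{-t}}{\rho}\Bigr]\\
&\ge(\pi_0+\pi_B)\bigl[\alpha t+\log(1-\alpha+\alpha e^{-t})\bigr],
\end{align*}
where the second line minimizes over $\rho$. The last bracket and its derivative in $t$ vanish at $t=0$. Its second derivative is at least $\alpha(1-\alpha)e^{-t}$ for $t\ge0$. Therefore
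\[
D\ge\pi_0\pi_B\,(e^{-0.33}-0.67),
\]
which also holds if $\pi_B=0$.

For $i\in B$, Jensen's inequality gives $\mu_i^2\le\E_\zeta[(\xi_i\theta_i\pi_0)^2]\le\kappa e^{0.67}\E_\zeta[\pi_0\pi_i]$. Since $e^{0.67}/(e^{-0.33}-0.67)<40$, summing \eqref{eq:keen} over firms yields
\[
\E\sum_i\mu_i^2\le200\,\kappa L .
\]

\emph{Step 3: Conclusion.} We have $r_i=\xi_i\theta_i\pi_0/e+r_i(1-\rho)$, so
\[
\E_\zeta r_i\le\mu_i/e+\E_\zeta[r_i(1-\rho)_+].
\]
Also $\sum_ir_i^2\le(\kappa/e)\,r_0$. By the Minkowski and Jensen inequalities and \eqref{eq:D0},
\[
\sqrt{\bar H}\le\frac1e\Bigl(\E\sum_i\mu_i^2\Bigr)^{1/2}+\Bigl(\frac\kappa e\,\E\bigl[r_0(1-\rho)_+^2\bigr]\Bigr)^{1/2}
\le\Bigl(\frac{\sqrt{200}}e+\sqrt{\frac2e}\Bigr)\sqrt{\kappa L}.
\]
The square of the last constant is less than $37$, so $\bar H\le37\kappa L$. With pure logit shocks, $\bar H=H>0$ and $1/(37\kappa)\ge40/37>1.04$, which gives the strict ranking. \qed

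\end{document}
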